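\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathsf{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Sampling Wishart Eigenvalues in Subquadratic Time]{On Sampling the Eigenvalues of a Wishart Matrix\\ with General Covariance in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Householder bidiagonalization turns a standard Gaussian matrix into a sparse matrix of independent $\chi$ variables. As a result, the eigenvalues of an $N\times N$ Wishart matrix with identity covariance can be sampled in nearly linear time. For a general population covariance, the known samplers take at least quadratic time, which is the cost of writing down the matrix.

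We break this quadratic barrier. Given arbitrary population eigenvalues, our algorithm samples all eigenvalues of a real Wishart matrix jointly, with accuracy and failure probability $\epsilon$, in $N^{3/2}\operatorname{polylog}(N/\epsilon)$ bit operations. The same bound follows for the GOE with any bounded deformation. The algorithm runs the bidiagonalization as a Markov chain and, after each step, compresses the state to about $\sqrt N$ numbers by matching moments. We show that the exponent $1/2$ in this compression is optimal. Whether nearly linear time is possible remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $p\times n$ matrix of independent standard Gaussians and let $\Sigma$ be positive semidefinite. The Wishart matrix
\begin{equation}\label{eq:wishart}
W=\Sigma^{1/2}XX^T\Sigma^{1/2}
\end{equation}
is $n$ times the sample covariance matrix of $n$ observations from $N(0,\Sigma)$. Put $N=\max(p,n)$ and $r=\min(p,n)$. The top eigenvalues $\lambda_1\ge\dots\ge\lambda_r$ of $W$ underlie principal component analysis and many multivariate tests, and the other eigenvalues vanish. Their law depends only on $n$ and the eigenvalues of $\Sigma$. Since their joint density contains an integral over the orthogonal group \cite{Jam64}, this law is usually explored by simulation, for instance in power calculations and in the bootstrap \cite{LBA19}.

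When $\Sigma=I$ one never needs to form $X$. Householder reflections reduce it to the $(r+1)\times r$ matrix
\begin{equation}\label{eq:bidiag}
B=\begin{pmatrix}
s_1& & \\
t_1&\ddots& \\
 &\ddots&s_r\\
 & &t_r
\end{pmatrix},
\end{equation}
whose entries $s_j\sim\chi_{n-j+1}$ and $t_j\sim\chi_{p-j}$ are independent \cite{Sil85,DE02}. The eigenvalues of the tridiagonal matrix $B^TB$ can then be found in nearly linear time \cite{GE95,CR13}.

For general $\Sigma$ the reflections no longer preserve the law of the matrix. Two substitutes are known. If all but $k$ population eigenvalues are equal, there is a band model with about $kN$ random entries \cite{BV16,Bro24}. For arbitrary $\Sigma$ there is the recursive model of Dubbs, Edelman, Koev and Venkataramana \cite{DEKV13}, which adds one variable at a time. When $p$ and $n$ are comparable and $\Sigma$ is unrestricted, both draw order $N^2$ random variables, so no implementation of either can be subquadratic. This leaves a basic question: \emph{can the spectrum of a general Wishart matrix be sampled in less time than the matrix itself?}

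Theorem~\ref{thm:main} answers this question affirmatively. For every $\Sigma$ with $\|\Sigma\|\le1$, it samples $(\lambda_1,\dots,\lambda_r)$, with accuracy and failure probability $\epsilon$, in time
\begin{equation*}
O\big(N^{3/2}\log^{C}(N/\epsilon)\big).
\end{equation*}
One may take $\epsilon=N^{-100}$, so the sampler reproduces the finite-$N$ joint law far below the scale of the eigenvalue spacings. The population spectrum may have gaps, clusters and any number of spikes. The same bound follows for the deformed GOE, that is, for $\beta=1$ Dyson Brownian motion run for unit time from any bounded initial configuration.

Our starting point is that the entries of \eqref{eq:bidiag} are emitted by a Markov chain, whose state is the precision matrix of the unreduced block together with one vector. Running this chain exactly would again take quadratic time. However, the Gaussian noise that remains in the unreduced block hides the fine structure of the state. Within a spectral window of relative width $N^{-1/2}$, only logarithmically many moments affect the law of the future entries. We may therefore replace the state, after every step, by one with about $\sqrt N$ distinct eigenvalues.

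The result is a complexity bound. We have not optimized the logarithmic factors or implemented the algorithm.

\subsection{Organization of the Paper}
Section~\ref{sec:background} sets up the Markov chain and collects standard tools. Section~\ref{sec:main} states the main theorem and reduces it to two steps. Section~\ref{sec:applications} gives two applications and a lower bound for the compression, and Section~\ref{sec:past} discusses related work and open problems. The two steps are proved in Sections~\ref{sec:compression} and~\ref{sec:step}. The appendix treats the numerical subroutines.

\section{Notation and Background}\label{sec:background}

Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ is the Frobenius norm. The letter $C$ denotes an absolute constant that may change from line to line.

\subsection{Approximate Samples and Running Time}

\begin{defn}
A random vector $\hat\xi$ is an $\epsilon$-sample of a random vector $\xi$ if they can be coupled so that $\pr(\max_i|\hat\xi_i-\xi_i|>\epsilon)\le\epsilon$.
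\end{defn}

By gluing couplings, an $\epsilon$-sample of an $\epsilon'$-sample is an $(\epsilon+\epsilon')$-sample. Running time means the worst-case number of bit operations on a random access machine with fair coins. Real inputs are given in binary, and we read only the digits that we need.

\subsection{Householder Bidiagonalization}

We use the reduction of Golub and Kahan \cite{GK65} with a prescribed starting vector.

\begin{alg}[Bidiagonalization]\label{alg:bidiag}
The input is an $m\times q$ matrix $Y$ and a unit vector $v\in\R^m$.
\begin{enumerate}
\item Multiply $Y$ on the left by an orthogonal matrix that sends $v$ to $e_1$. Then multiply on the right by a reflector, determined by the first row, to reach
\[
\begin{pmatrix}s&0\\ u'&Y'\end{pmatrix},\qquad s=\|Y^Tv\|.
\]
\item Output $s$ and $t=\|u'\|$, where $t=0$ if $m=1$.
\item Stop if $m=1$ or $q=1$. Otherwise repeat with $(Y',u'/t)$.
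\end{enumerate}
\end{alg}

The outputs form a matrix $B$ as in \eqref{eq:bidiag}, and the eigenvalues of $B^TB$ are the top $\min(m,q)$ eigenvalues of $YY^T$. By induction, the outputs do not depend on the choices in Step 1, and they are unchanged if $(Y,v)$ is replaced by $(UYV,Uv)$ with $U,V$ orthogonal.

\subsection{The Markov Chain}

Fix $N$ and $\kappa\ge1$.

\begin{defn}
A state is a triple $\St=(A,v,q)$, where $A$ is a symmetric $m\times m$ matrix with $I\preceq A\preceq\kappa I$, $v\in\R^m$ is a unit vector, and $1\le m,q\le N$. Let $\mathcal B(\St)$ be the law of the output of Algorithm~\ref{alg:bidiag} on $(A^{-1/2}X,v)$, where $X$ is an $m\times q$ standard Gaussian matrix. For two states with the same $m$ and $q$, set
\[
d(\St,\tilde\St)=d_{TV}\big(\mathcal B(\St),\mathcal B(\tilde\St)\big).
\]
\end{defn}

The states $(A,v,q)$ and $(UAU^T,Uv,q)$ give the same law, and we identify them.

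\begin{lm}\label{lm:chain}
In an orthonormal basis beginning with $v$, write $A=\left(\begin{smallmatrix}\alpha&c^T\\ c&A'\end{smallmatrix}\right)$. Then the first round of Algorithm~\ref{alg:bidiag} gives
\begin{equation}\label{eq:step}
s=(v^TA^{-1}v)^{1/2}\chi_q,\qquad u'=-s\,(A')^{-1}c+(A')^{-1/2}g,\qquad t=\|u'\|,
\end{equation}
where $g$ is a standard Gaussian vector independent of $\chi_q$. If $m,q\ge2$, then $t>0$ almost surely, and given $(s,u')$ the remaining outputs have law $\mathcal B(\St')$, where $\St'=(A',u'/t,q-1)$.
\end{lm}

\begin{proof}
The columns of $Y=A^{-1/2}X$ are independent with law $N(0,A^{-1})$. So the first row $y^T$ has independent $N(0,v^TA^{-1}v)$ entries. By Gaussian conditioning, the other rows equal $-(A')^{-1}c\,y^T+(A')^{-1/2}X'$, with $X'$ standard Gaussian and independent of $y$. The right reflector depends only on $y$, so it preserves the law of $X'$ while sending $y^T$ to $se_1^T$. Finally $I\preceq A'\preceq\kappa I$, since $A'$ is a principal submatrix of $A$.
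\end{proof}

The next lemma controls all rounding errors in the state.

\begin{lm}\label{lm:continuity}
We have $d\big((A,v,q),(\tilde A,\tilde v,q)\big)\le N\big(\|A-\tilde A\|+\kappa\|v-\tilde v\|\big)$.
\end{lm}

\begin{proof}
Suppose first that $v=\tilde v$. The two relative entropies between $N(0,A^{-1})$ and $N(0,\tilde A^{-1})$ sum to
\[
\tfrac12\Tr\big[(\tilde A-A)A^{-1}(\tilde A-A)\tilde A^{-1}\big]\le\tfrac m2\|A-\tilde A\|^2 .
\]
Pinsker's inequality for $q$ columns gives $d\le\frac N2\|A-\tilde A\|$. In general, choose an orthogonal $U$ with $U\tilde v=v$ and $\|U-I\|=\|v-\tilde v\|$, and use $\|U\tilde AU^T-\tilde A\|\le2\kappa\|v-\tilde v\|$.
\end{proof}

\subsection{Lists}

Fix a tolerance $\eta\in(0,1/2)$ and set
\begin{equation}\label{eq:parameters}
\ell=\lceil\log_2(N\kappa/\eta)\rceil,\qquad D=1+\sqrt N\log\kappa,\qquad \tau=2^{-C_0\ell},
\end{equation}
where $C_0$ is a large absolute integer constant. After increasing $\kappa$ by at most $1/N$, we may assume $\kappa\in\tau\mathbb Z$. We call an error \emph{small} if it is at most $(N\kappa/\eta)^C\tau$, with $C$ independent of $C_0$. We choose $C_0$ so that each of the small errors below is at most $\eta/3$.

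\begin{defn}
A list of length $K$ consists of $K$ atoms $(x_i,w_i,u_i)$. Here $x_i\in[1,\kappa]\cap\tau\mathbb Z$, the multiplicity $w_i$ is a positive integer, $u_i\in\tau\mathbb Z$, and $1/2\le\|u\|\le2$. Together with $q$, the list represents the state with
\[
A=\bigoplus_{i=1}^K x_iI_{w_i},\qquad v=\frac1{\|u\|}\bigoplus_{i=1}^K u_ie_1 .
\]
The positions $x_i$ need not be distinct.
\end{defn}

\subsection{Haar Measure}

\begin{lm}\label{lm:haar}
Let $\mathcal G\subset O(k)$ be the stabilizer of a vector $z\in\R^k$, which may be zero.
\begin{enumerate}
\item If $U$ is Haar distributed on $\mathcal G$ and $E$ is symmetric, then $\E\,(UEU^T)^{\otimes j}$ depends on $E$ only through $\Tr E^i$ and $z^TE^iz$ for $i\le j$.
\item If $k\ge5$, $U$ is uniform on either connected component of $\mathcal G$, and $\phi$ is $a$-Lipschitz for the Frobenius norm, then $\E e^{\phi(U)}\le\exp(\E\phi(U)+Ca^2/k)$.
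\end{enumerate}
\end{lm}

\begin{proof}
The average in (1) is the orthogonal projection of $E^{\otimes j}$ onto the $\mathcal G$-invariant tensors in $(\R^k)^{\otimes2j}$. Apply the first fundamental theorem of invariant theory \cite{Wey39} to the orthogonal group of $z^\perp$. It shows that these tensors are spanned by products of copies of $z$ and of the identity, with the indices in any order. The inner product of such a tensor with $E^{\otimes j}$ is a product of the stated quantities.

Part (2) is Herbst's bound, applied to the logarithmic Sobolev inequality with constant $O(1/k)$ on $SO(k)$ or $SO(k-1)$; see \cite[Chapter 5]{Mec19}.
\end{proof}

\subsection{Numerical Subroutines}

Parts (1) and (2) of the next lemma are versions of well-known algorithms \cite{Cup81,GE95,CR13}. We need them in the bit model and without separation assumptions, so we give a proof in Appendix~\ref{app:numerical}.

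\begin{lm}\label{lm:numerical}
Let $b\ge2$ and $K\le2^b$, and suppose that all input entries are at most $2^b$ in absolute value.
\begin{enumerate}
\item Given a diagonal $K\times K$ matrix $\Delta$ and $z,y_1,y_2\in\R^K$, one can compute in time $Kb^{O(1)}$ a diagonal matrix $\Lambda$ and vectors $\hat y_1,\hat y_2$ such that, for some orthogonal $Q$,
\[
\|Q^T(\Delta+zz^T)Q-\Lambda\|\le2^{-b},\qquad\|Q^Ty_i-\hat y_i\|\le2^{-b}.
\]
\item The eigenvalues of a symmetric tridiagonal $K\times K$ matrix can be computed to accuracy $2^{-b}$ in time $Kb^{O(1)}$.
\item A $2^{-b}$-sample of $N(0,1)$, or of $\chi_w$ with $w\le2^b$, can be drawn in time $b^{O(1)}$.
\end{enumerate}
\end{lm}

\section{Main Result}\label{sec:main}

\subsection{Statement of Main Result}

\begin{thm}[Subquadratic Sampling]\label{thm:main}
There is an algorithm that, given $p$, $n$, $\epsilon\in(0,1/2)$ and the eigenvalues $\sigma_1,\dots,\sigma_p\in[0,1]$ of $\Sigma$, returns an $\epsilon$-sample of the eigenvalues $(\lambda_1,\dots,\lambda_r)$ of \eqref{eq:wishart} in time
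\begin{equation}\label{eq:time}
O\Big(\big(p+r\sqrt N\big)\log^C(N/\epsilon)\Big).
\end{equation}
If $\sigma_i\ge1/\kappa$ for all $i$, the same can be done in time
\begin{equation}\label{eq:timekappa}
O\Big(\big(p+r\sqrt N\log\kappa\big)\log^C(N\kappa/\epsilon)\Big).
\end{equation}
\end{thm}

The bound \eqref{eq:timekappa} is the better one when $\kappa$ is close to $1$, and we will use it for the GOE.

\subsection{Outline for proof of Theorem \ref{thm:main}}

The sampler alternates between two operations on lists. The first is the main step, and it is proved in Section~\ref{sec:compression}. Recall the parameters \eqref{eq:parameters}.

\begin{thm}[Compression]\label{thm:compression}
Given a list of length $K$ representing $\St$, one can compute deterministically, in time $K\ell^{O(1)}$, a list of length $O(D\ell^2)$ representing a state $\tilde\St$ with $d(\St,\tilde\St)\le\eta$.
\end{thm}

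To prove it, we cut $[1,\kappa]$ into $O(D)$ cells of relative width about $N^{-1/2}$. The rows of $Y$ that belong to one cell can be rotated at random, keeping $v$ fixed, without changing the output. We expand the density of the rotated rows in a power series. Its first $L$ terms depend only on $L$ moments of the state, and its tail is $O(2^{-L})$ however many eigenvalues the cell contains. It then remains to shorten the list while preserving these moments. The multiplicities must stay integers, so Gaussian quadrature is not available. Instead we shift the constant term of a real-rooted polynomial until two of its roots collide.

The second operation simulates \eqref{eq:step}, and it is treated in Section~\ref{sec:step}. It is fast because each eigenspace, whatever its dimension, needs only one $\chi$ variable.

\begin{thm}[Fast Householder Step]\label{thm:step}
Given a list of length $K$ representing $\St$, one can draw in time $K\ell^{O(1)}$ numbers $\hat s,\hat t$ and, if $m,q\ge2$, a list of length at most $2K$ representing a state $\hat\St$. They can be coupled with $(s,t,\St')$ from Lemma~\ref{lm:chain} so that, with probability at least $1-\eta$,
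\[
|\hat s-s|\le\eta,\qquad|\hat t-t|\le\eta,\qquad d(\hat\St,\St')\le\eta .
\]
The last condition is omitted if $\min(m,q)=1$.
\end{thm}

The computed states need not stay close to the true states in any matrix norm. We compare only the laws of their future outputs, so the errors add over the steps and are never amplified.

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorems \ref{thm:compression} and \ref{thm:step}]
We begin with \eqref{eq:timekappa}. Set $\eta=\epsilon^2/(32N)$ and start from the state $(\diag(\sigma_i^{-1}),e_1,n)$. Round it to a list of length $p$, which changes the law of the output by at most $N\tau\le\eta$ by Lemma~\ref{lm:continuity}. Then repeat the following $r$ times: compress the list by Theorem~\ref{thm:compression}, take a step by Theorem~\ref{thm:step}, and record $(\hat s,\hat t)$.

We claim that, from any list representing a state $\St$ with $\min(m,q)=j$, the recorded numbers can be coupled with a draw from $\mathcal B(\St)$ so that all entries agree within $\eta$, except with probability $3j\eta$. Replacing $\St$ by its compression costs $\eta$. The coupling of Theorem~\ref{thm:step} fails with probability at most $\eta$. When it succeeds and $j\ge2$, the remaining exact outputs have conditional law $\mathcal B(\St')$ by Lemma~\ref{lm:chain}. They can therefore be made equal to a draw from $\mathcal B(\hat\St)$ at a further cost of $\eta$. The claim follows by induction on $j$.

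We thus obtain a bidiagonal matrix $\hat B$ with $\|\hat B-B\|\le2\eta$, except with probability $(3r+1)\eta\le\epsilon/2$. By Markov's inequality, $\|B\|\le\|X\|_F\le2N/\epsilon$ except with probability $\epsilon/2$. When both bounds hold,
\[
\|\hat B^T\hat B-B^TB\|\le8N\eta/\epsilon+4\eta^2\le\epsilon/2 .
\]
We return the eigenvalues of $\hat B^T\hat B$, computed to accuracy $\epsilon/2$ by Lemma~\ref{lm:numerical}(2). By Weyl's inequality this is an $\epsilon$-sample. The first compression takes time $p\ell^{O(1)}$, each later operation takes time $D\ell^{O(1)}$, and the eigenvalue computation takes time $r\ell^{O(1)}$. This proves \eqref{eq:timekappa}.

For \eqref{eq:time}, set $\kappa=(8N^2/\epsilon^2)^2$ and replace $\sigma_i$ by $\max(\sigma_i,1/\kappa)$. This changes $W$ by at most $2\kappa^{-1/2}\|X\|^2$ in norm, which has expectation at most $\epsilon^2/4$. The new eigenvalues are therefore an $\epsilon/2$-sample of the old ones. Now apply \eqref{eq:timekappa} with accuracy $\epsilon/2$.
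\end{proof}

\section{Applications and Sharpness}\label{sec:applications}

\subsection{The Deformed GOE}

Let $G$ be a $p\times p$ GOE matrix with off-diagonal variance $1$ and diagonal variance $2$. The eigenvalues of $\diag(a)+G/\sqrt p$ are the positions at time one of $\beta=1$ Dyson Brownian motion \cite{Dys62}, without confinement, started from $a$.

\begin{cor}\label{cor:goe}
For $R\ge1$ and $a\in[-R,R]^p$, an $\epsilon$-sample of the eigenvalues of $\diag(a)+G/\sqrt p$ can be drawn in time $O(Rp^{3/2}\log^C(pR/\epsilon))$.
\end{cor}

\begin{proof}
Let $n$ be the least number of the form $4^jp$ that exceeds $C_1R^2p^3/\epsilon^4$, where $C_1$ is a large constant. Put
\[
\delta=\sqrt{p/n},\qquad \Sigma=I+\delta(\diag(a)-RI),\qquad H=(XX^T-nI)/\sqrt{np}.
\]
The eigenvalues of $\Sigma$ lie in $[1-2R\delta,1]\subset[1/2,1]$, and
\begin{equation}\label{eq:goe}
\delta^{-1}(W/n-I)+RI=\diag(a)+\Sigma^{1/2}H\Sigma^{1/2}.
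\end{equation}
Moreover $\|\Sigma^{1/2}H\Sigma^{1/2}-H\|\le4R\delta\|H\|$ and $\E\|H\|_F^2=p+1$.

By the Bartlett decomposition \cite{Mui82}, we may write $XX^T=(\sqrt nI+Z)(\sqrt nI+Z)^T$. Here $Z$ is lower triangular with independent entries, standard Gaussian below the diagonal, and $Z_{ii}=\chi_{n-i+1}-\sqrt n$. Thus
\[
\sqrt p\,H=Z+Z^T+\frac{ZZ^T}{\sqrt n},\qquad 2Z_{ii}=\frac{\chi^2_{n-i+1}-n}{\sqrt n}-\frac{Z_{ii}^2}{\sqrt n}.
\]
Since $n\ge p^2$, we have $\E Z_{ii}^2\le\E(\chi_{n-i+1}^2-n)^2/n\le3$. The Berry--Esseen theorem in Wasserstein distance then couples each $2Z_{ii}$ with $N(0,2)$, with mean error $O(p/\sqrt n)$. This gives a coupling with $\E\|\sqrt pH-G\|\le Cp^2/\sqrt n$.

It follows that \eqref{eq:goe} differs from $\diag(a)+G/\sqrt p$ by at most $CRp^{3/2}/\sqrt n\le\epsilon^2/4$ in expected norm. So its eigenvalues form an $\epsilon/2$-sample of the target. They are obtained from those of $W$ by an affine map of slope at most one. Finally, apply \eqref{eq:timekappa} with accuracy $\epsilon/2$ and $\kappa=1+4R\delta$, for which $\sqrt n\log\kappa\le4R\sqrt p$.
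\end{proof}

\subsection{The Largest Eigenvalue}

Stopping the chain early gives a sampler for $\lambda_1$ whose cost per draw can be sublinear in $N$.

\begin{cor}\label{cor:top}
Let $\|\Sigma\|\le1$ and $0<\delta<1$. After one preprocessing stage of time $O(p\log^C(N/\epsilon))$, each run of time $O(\sqrt{N/\delta}\log^C(N/\epsilon))$ returns a number $\hat\lambda$ that can be coupled with $\lambda_1$ so that $\pr(|\hat\lambda-\lambda_1|>\delta\lambda_1+\epsilon)\le\epsilon$.
\end{cor}

For $\delta=N^{-2/3}/\log N$, which is below the Tracy--Widom scale when $p\asymp n$, each draw costs $N^{5/6}$ up to logarithms.

\begin{proof}
Proceed as in the proof of Theorem~\ref{thm:main}, with $\epsilon/4$ in place of $\epsilon$, and let the preprocessing end with the first compression. The law of the eigenvalues does not depend on $v$. So in each run we may replace the $u_i$ by independent $\chi_{w_i}$ variables, normalized and rounded. By Lemma~\ref{lm:continuity}, this amounts to a uniformly random $v$, up to an error $O(\eta)$ in total variation.

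Take $k=\min(r,\lceil\delta^{-1/2}\log(8N/\epsilon)\rceil)$ steps, and return the computed value of $\|B_k\|^2$, where $B_k$ consists of the first $k$ columns of $B$. We have $\|B_k\|^2\le\lambda_1$, with equality if $k=r$. Also, $\|B_k\|^2$ is at least the top eigenvalue of the leading $k\times k$ block of $BB^T$, which is the largest Rayleigh quotient of $W$ on $\operatorname{span}\{v,Wv,\dots,W^{k-1}v\}$. By \cite[Theorem 4.2]{KW92}, this quotient is at least $(1-\delta)\lambda_1$ except with probability $1.648\sqrt p\,e^{-\sqrt\delta(2k-1)}$. For $k<r$ this probability is at most $\epsilon/4$.
\end{proof}

\subsection{The Size of the Compressed State}

For $\kappa=2$, Theorem~\ref{thm:compression} describes the law of the spectrum with $\sqrt N$ bits, up to logarithms. No encoding can do substantially better.

\begin{prop}\label{prop:sharp}
There is $c_0>0$ such that the following holds for large $n$ and $p=\lfloor c_0\sqrt n/\log n\rfloor$. There are $2^p$ covariance matrices with eigenvalues in $[1/2,1]$ for which the laws of the spectrum of $W$ are pairwise at total variation distance at least $1/2$.
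\end{prop}

\begin{proof}
Cut $[1/2,1]$ into $2p$ equal intervals and group them into consecutive pairs. Let $\sigma_i$ be the midpoint of either interval in the $i$th pair. This gives $2^p$ choices of $\Sigma=\diag(\sigma_i)$.

Fix $i$ and let $x$ be the common endpoint of the $i$th pair. Then $|\sigma_j-x|\ge(|i-j|+1)/(8p)$. The entries of $W/n-\Sigma$ are centered with variance at most $2/n$. Hence the matrix $H=|\Sigma-x|^{-1/2}(W/n-\Sigma)|\Sigma-x|^{-1/2}$ satisfies
\[
\E\|H\|_F^2\le\frac2n\Big(\sum_j|\sigma_j-x|^{-1}\Big)^2\le\frac{Cp^2\log^2n}{n}\le\frac14 .
\]
So $\|H\|<1$ with probability at least $3/4$. On that event $W/n-x$, which is congruent to $\operatorname{sign}(\Sigma-x)+H$, has the same inertia as $\Sigma-x$. The number of eigenvalues of $W/n$ below $x$ then reveals the $i$th choice, and the claim follows.
\end{proof}

This proposition concerns the size of the state. It is not a lower bound on running time.

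\section{Past Work, Future Directions, and Open Problems}\label{sec:past}

\subsection{Past Work}

The closest earlier sampler is that of \cite{DEKV13}, and related recursions appear in \cite{FR05}. It is exact and works for all $\beta>0$. Its stated cost is $O(N^3)$, and a fast multipole solver for each of its updates would bring this to $N^2$ up to logarithms. Efficient schemes for a single spike and for several spikes are described in \cite{For24} and \cite{Bro24}, and the underlying band models were studied in \cite{BV16}. Householder Dice \cite{Lu21} simulates $T$ products with a Gaussian matrix in time $O(NT^2)$, which helps when few products are needed. Methods such as \cite{Dob15} compute the deterministic limiting spectrum rather than a random draw. To our knowledge, Theorem~\ref{thm:main} and Corollary~\ref{cor:goe} give the first subquadratic samplers for a general covariance and a general bounded deformation.

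Several ingredients of the proof are classical. Lemma~\ref{lm:chain} is elementary Gaussian conditioning, and we claim no novelty for it. That terms of low degree in the eigenvalue density depend only on low moments of the population is visible in the zonal expansion of James \cite{Jam64}. Moment matching is a standard way to make two laws indistinguishable \cite{WY20}, and population moments are the basis of the estimator in \cite{KV17}. Averaged likelihood ratios for covariance models are studied in \cite{CM13,OMH13}. Of the two moves in Section~\ref{sec:moves}, the first is Carath\'eodory's reduction. The second is the argument with real-rooted polynomials behind the degree principle for symmetric polynomials \cite{Tim03,Rie12}. Our contribution is the uniform estimate in Proposition~\ref{prop:matching} and its use to compress the chain at every step.

\subsection{Future Directions and Open Problems}

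By Proposition~\ref{prop:sharp}, a faster version of our algorithm would have to shrink the state as it runs, or avoid touching all of it at each step.

\medskip
\noindent\textbf{Problem 1:} Can the spectrum of \eqref{eq:wishart} be sampled in time $N^{1+o(1)}$ for every $\Sigma$?
\medskip

We expect the complex and quaternion cases to need only routine changes, but we have not written them out. For other values of $\beta$ there is no group over which to average.

\medskip
\noindent\textbf{Problem 2:} Extend Theorem~\ref{thm:main} to the $\beta$-Wishart ensembles of \cite{DEKV13}.
\medskip

By scaling, Corollary~\ref{cor:goe} samples Dyson Brownian motion at time $t\le1$, started in $[-1,1]^p$, at cost about $p^{3/2}t^{-1/2}$. This gives no gain at the microscopic time $t=1/p$.

\medskip
\noindent\textbf{Problem 3:} Is there a sampler that is subquadratic uniformly in $t$?

\section{Proof of Theorem \ref{thm:compression}}\label{sec:compression}

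Throughout this section, $h=1/(8\sqrt N)$.

\subsection{Moment Matching}

\begin{prop}\label{prop:matching}
Consider two states
\[
\St=(A_0\oplus A_1,\ v_0\oplus z,\ q),\qquad\tilde\St=(A_0\oplus\tilde A_1,\ v_0\oplus\tilde z,\ q),
\]
where $A_1$ and $\tilde A_1$ are $k\times k$ and have their spectra in a common interval $[x,(1+h)x]$. Suppose that $L\ge1$ and
\begin{equation}\label{eq:moments}
\Tr A_1^j=\Tr\tilde A_1^j,\qquad z^TA_1^jz=\tilde z^T\tilde A_1^j\tilde z\qquad(0\le j\le L).
\end{equation}
Then $d(\St,\tilde\St)\le C2^{-L}$.
\end{prop}

We first set up the expansion. Let $\gamma$ be the standard Gaussian measure on $k\times q$ matrices $Z$. For a complex symmetric $M$ with $\|M\|<1$, define
\[
f_M(Z)=\exp\Big(\frac q2\Tr\log(I+M)-\frac12\Tr Z^TMZ\Big),
\]
where the logarithm is given by its power series. For real $M$, this is the density with respect to $\gamma$ of a matrix with independent $N(0,(I+M)^{-1})$ columns. Hence $\int f_M\,d\gamma=1$ for real $M$, and by analytic continuation the same holds for complex $M$.

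\begin{lm}\label{lm:L2}
Let $k,q\le N$, and let $E$ be a real symmetric $k\times k$ matrix with $\Tr E=0$ and $\|E\|\le h$. Let $U$ be Haar distributed on the stabilizer $\mathcal G$ of $z$, and put $F_\zeta=\E_Uf_{\zeta UEU^T}$. Then $\|F_\zeta\|_{L^2(\gamma)}\le C$ for all complex $\zeta$ with $|\zeta|\le2$.
\end{lm}

\begin{proof}
Put $M_1=\zeta E$ and $M_2=\bar\zeta UEU^T$, so that $\|M_1+M_2\|\le4h\le1/2$. Write $|F_\zeta|^2=F_\zeta F_{\bar\zeta}$ as an average over two independent rotations, and integrate over $Z$ using $\int f_M\,d\gamma=1$. By invariance of Haar measure, this gives
\[
\|F_\zeta\|^2_{L^2(\gamma)}=\E_U\exp\Big(\frac q2\Tr\big[\log(I+M_1)+\log(I+M_2)-\log(I+M_1+M_2)\big]\Big).
\]
For $\|M\|\le1/2$ we have $\|\log(I+M)-M+M^2/2-M^3/3\|\le\|M\|^4/2$. The exponent therefore equals
\[
\frac q2\Tr\big(M_1M_2-M_1^2M_2-M_1M_2^2\big)
\]
up to an error of at most $72qkh^4\le1$. Let $\phi(U)$ be the real part of this expression. It suffices to show that $\E e^{\phi(U)}\le C$.

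The function $\phi$ is a linear combination, with real coefficients of size at most $4q$, of
\[
\phi_{ij}(U)=\Tr(E^iUE^jU^T),\qquad(i,j)\in\{(1,1),(2,1),(1,2)\}.
\]
Each $\phi_{ij}$ is bounded by $kh^2$ and is $2\sqrt k\,h^2$-Lipschitz for the Frobenius norm. Since $qh^2\le1/64$, we get $|\phi|\le k$, and $\phi$ is $\sqrt k$-Lipschitz. This settles the case $k\le4$.

Now let $k\ge5$, and let $U$ be uniform on one component of $\mathcal G$. If $z=0$, then $\E\phi_{ij}=\Tr E^i\Tr E^j/k=0$, because one of $i,j$ equals $1$. If $z\ne0$, put $\mu_i=z^TE^iz/\|z\|^2$. Averaging over the rotations of $z^\perp$ gives
\[
\E\phi_{ij}=\mu_i\mu_j+\frac{(\Tr E^i-\mu_i)(\Tr E^j-\mu_j)}{k-1}.
\]
Here $|\mu_i|\le h$. One factor in the numerator is $\Tr E-\mu_1=-\mu_1$, and the other is at most $(k-1)h$ in size. So $|\E\phi_{ij}|\le2h^2$. In both cases $|\E\phi|\le24qh^2\le1$, and Lemma~\ref{lm:haar}(2) gives $\E e^{\phi}\le C$ on each component.
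\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matching}]
The case $j=0$ of \eqref{eq:moments} gives $\|z\|=\|\tilde z\|$, so after conjugating $\tilde A_1$ we may assume $\tilde z=z$. Let $\bar x=\Tr A_1/k=\Tr\tilde A_1/k$, and put $E=A_1/\bar x-I$ and $\tilde E=\tilde A_1/\bar x-I$. Both matrices are traceless with norm at most $h$, and \eqref{eq:moments} holds for $E,\tilde E$ as well. Define $F_\zeta$ and $\tilde F_\zeta$ from them as in Lemma~\ref{lm:L2}.

The Gaussian matrix associated with $\St$ consists of two independent blocks of rows, $Y_0$ and $Y_1$, and the law of $Y_0$ is the same for both states. For $U\in\mathcal G$ the matrix $I\oplus U$ fixes $v$. So replacing $Y_1$ by $UY_1$ does not change the output of Algorithm~\ref{alg:bidiag}. When $U$ is Haar distributed, $\sqrt{\bar x}\,UY_1$ has density $F_1$ with respect to $\gamma$. The same applies to $\tilde\St$, and therefore
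\[
d(\St,\tilde\St)\le\|F_1-\tilde F_1\|_{L^1(\gamma)}\le\|F_1-\tilde F_1\|_{L^2(\gamma)}.
\]

For each $Z$, the function $\zeta\mapsto F_\zeta(Z)$ is holomorphic for $|\zeta|<8$. Write it as $\sum_j\zeta^jF^{(j)}(Z)$, and do the same for $\tilde F_\zeta$. The part of $f_M(Z)$ of degree $j$ in $M$ is a linear function of $M^{\otimes j}$. So $F^{(j)}$ depends on $E$ only through $\E(UEU^T)^{\otimes j}$, and Lemma~\ref{lm:haar}(1) gives $F^{(j)}=\tilde F^{(j)}$ for $j\le L$.

Cauchy's formula on the circle $|\zeta|=2$, Minkowski's inequality and Lemma~\ref{lm:L2} show that $F^{(j)}$ and $\tilde F^{(j)}$ have $L^2(\gamma)$ norm at most $C2^{-j}$. Summing over $j>L$ completes the proof.
\end{proof}

\subsection{Two Moves}\label{sec:moves}

Choose the integer $j_0$ with $h/2<2^{-j_0}\le h$, and cut each interval $[2^i,2^{i+1})$ into $2^{j_0}$ equal half-open \emph{cells}. The ratio of the endpoints of a cell lies between $1+h/4$ and $1+h$. Hence $O(D)$ cells meet $[1,\kappa]$, and Proposition~\ref{prop:matching} applies within each of them.

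Let $L=O(\ell)$ be odd. Call an atom \emph{active} if $u_i\ne0$ and \emph{passive} otherwise. We will keep all active atoms at multiplicity one.

\medskip
\noindent\textbf{Move 1.} Suppose that a cell contains $L+2$ active atoms. Solve the $L+1$ equations $\sum_i\delta_ix_i^j=0$, $0\le j\le L$, for a nonzero vector $\delta$ indexed by these atoms. Since $\sum_i\delta_i=0$, some $\delta_i$ is negative. Let $\theta$ be the largest number for which all $u_i^2+\theta\delta_i$ are nonnegative, and replace $u_i$ by $(u_i^2+\theta\delta_i)^{1/2}$. At least one atom becomes passive. The norm of $u$ is unchanged, and \eqref{eq:moments} holds for the block formed by these atoms.

The numbers $\delta_i$ and $\theta$ are found in exact rational arithmetic in time $\ell^{O(1)}$. We round the square roots to $\tau\mathbb Z$, keeping zeros exact. This changes $u$ by at most $(L+2)\tau$.

\medskip
\noindent\textbf{Move 2.} Suppose that a cell contains $L+1$ passive atoms of the same multiplicity $w$. If two of them have the same position, merge them. Otherwise let $x_0<\dots<x_L$ be their positions, and put
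\[
P(x)=\prod_{i=0}^L(x-x_i).
\]
As $L+1$ is even, $P$ is negative on each of the $(L+1)/2$ intervals $(x_{2i},x_{2i+1})$. It has one critical point in each of them, with value $-\theta_i<0$. Let $\theta=\min_i\theta_i$. Then $P+\theta$ has two roots, counted with multiplicity, in each of these intervals. So all its roots are real and lie in $[x_0,x_L]$, and at least one is double.

Move the atoms to the roots of $P+\theta$, and merge two coinciding atoms into one of multiplicity $2w$. Only the constant term of $P$ has changed, so Newton's identities show that the first $L$ power sums are preserved. Thus \eqref{eq:moments} holds for this block, with $z=\tilde z=0$.

To carry out this move, we find the critical points by bisection, evaluate $\theta$, and then solve $P=-\theta$ by bisection on the intervals where $P$ is monotone. By Chebyshev's theorem, a monic polynomial of degree $L+1$ varies by at least $(a/4)^{L+1}$ on any interval of length $a$. So $O(L\ell)$ digits and time $\ell^{O(1)}$ suffice to find, for each root, a point of $[x_0,x_L]\cap\tau\mathbb Z$ within $\tau$ of it. Two of these points are within $2\tau$ of each other, and we move one onto the other and merge them. The atoms stay in their cell, and $A$ differs from the result of the exact move by at most $3\tau$.

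\subsection{The Compression Algorithm}

\begin{proof}[Proof of Theorem \ref{thm:compression}]
Normalize $u$ and round it to $\tau\mathbb Z$. Split each atom $(x,w,u_i)$ into $(x,1,u_i)$ and passive atoms at $x$ whose multiplicities are the powers of two in the binary expansion of $w-1$. Splitting does not change the state. There are now $O(K\ell)$ atoms, and at most $N$. Sort them by cell, by type and by multiplicity, and apply Moves 1 and 2 for as long as either is possible.

Move 1 lowers the number of active atoms and Move 2 lowers the total number of atoms. Neither move raises either count. So there are $O(K\ell)$ moves, and at most $2N$, and the running time is $K\ell^{O(1)}$. All multiplicities remain powers of two. At the end, each cell holds at most $L+1$ active atoms and at most $L(1+\log_2N)$ passive atoms. The final list therefore has length $O(D\ell^2)$.

The accumulated change in $\|u\|$ is small, so $1/2\le\|u\|\le2$ throughout. By Lemma~\ref{lm:continuity}, all the roundings together contribute $O(N^2\kappa L\tau)$ to $d(\St,\tilde\St)$, which is small. By Proposition~\ref{prop:matching}, the exact moves contribute at most $2NC2^{-L}$. This is at most $\eta/2$ for a suitable odd $L=O(\ell)$.
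\end{proof}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

Let $\Delta=\diag(x_1,\dots,x_K)$. After reordering the coordinates, we have
\[
A=\Delta\oplus\bigoplus_ix_iI_{w_i-1},
\]
and $v=u/\|u\|$ lies in the first summand $\R^K$. In the notation of Lemma~\ref{lm:chain},
\begin{equation}\label{eq:Aprime}
A'=\Delta'\oplus\bigoplus_ix_iI_{w_i-1},
\end{equation}
where $\Delta'$ is the restriction of the quadratic form $\Delta$ to $v^\perp\subset\R^K$. The vector $c$ is the projection of $\Delta v$ onto this hyperplane.

\subsection{Restriction to a Hyperplane}

\begin{lm}\label{lm:hyperplane}
In time $K\ell^{O(1)}$ one can compute a diagonal matrix $\hat\Delta$ and a vector $\hat c$ such that, in some orthonormal basis of $v^\perp$, we have $\|\Delta'-\hat\Delta\|\le\tau$ and $\|c-\hat c\|\le\tau$.
\end{lm}

\begin{proof}
We may assume $K\ge2$. Put $\rho=100\kappa^2/\tau$. Apply Lemma~\ref{lm:numerical}(1) to $\Delta+\rho vv^T$ and $y_1=\Delta v$, with $b=O(\ell)$ so large that $2^{-b}\le1/\rho$. Order the coordinates so that the largest entry of $\Lambda$ comes first, and put $\tilde v=Q^Tv$.

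We have $\|\rho\tilde v\tilde v^T-\Lambda\|\le2\kappa$, so Weyl's inequality gives $\|\Lambda-\rho e_1e_1^T\|\le2\kappa$. Hence $\|\tilde v\tilde v^T-e_1e_1^T\|\le4\kappa/\rho$, which says that the last $K-1$ coordinates of $\tilde v$ have norm at most $4\kappa/\rho$. The lower right $(K-1)\times(K-1)$ block of $\rho\tilde v\tilde v^T$ thus has norm at most $16\kappa^2/\rho$. Let $\hat\Delta$ be the lower right block of $\Lambda$. It is then within $17\kappa^2/\rho$ of the corresponding block of $Q^T\Delta Q$.

There is an orthogonal matrix $Q'$ with first column $\pm v$ and $\|Q'-Q\|\le8\kappa/\rho$. Passing from $Q$ to $Q'$ changes $Q^T\Delta Q$ and $Q^T\Delta v$ by at most $16\kappa^2/\rho$. The last $K-1$ columns of $Q'$ form the required basis, and we take $\hat c$ to be the last $K-1$ coordinates of $\hat y_1$.
\end{proof}

\subsection{Sampling the Next State}

\begin{proof}[Proof of Theorem \ref{thm:step}]
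Work in the basis of Lemma~\ref{lm:hyperplane}. On each scalar block of \eqref{eq:Aprime}, we may rotate the Gaussian vector onto the first coordinate without changing $t$ or $\mathcal B(\St')$. Then \eqref{eq:step} becomes
\begin{equation}\label{eq:reduced}
s=\Big(\sum_i\frac{v_i^2}{x_i}\Big)^{1/2}\chi_q,\qquad
u'=\Big(-s(\Delta')^{-1}c+(\Delta')^{-1/2}g\Big)\oplus\bigoplus_{i:\,w_i\ge2}\frac{\chi_{w_i-1}}{\sqrt{x_i}}\,e_1,
\end{equation}
where $g$ is standard Gaussian in $\R^{K-1}$ and all the random variables are independent.

There are at most $2K$ scalar random variables in \eqref{eq:reduced}, and we draw a $\tau$-sample of each by Lemma~\ref{lm:numerical}(3). Round the entries of $\hat\Delta$ to $[1,\kappa]\cap\tau\mathbb Z$, which moves them by $O(\tau)$. Evaluate \eqref{eq:reduced} to accuracy $\tau$, with $\hat\Delta,\hat c$ in place of $\Delta',c$. This gives $\hat s$, $\hat u'$ and $\hat t\approx\|\hat u'\|$. The new list has one atom of multiplicity one for each entry of $\hat\Delta$, and one atom of multiplicity $w_i-1$ at $x_i$ whenever $w_i\ge2$. Its vector is $\hat u'/\hat t$, rounded to $\tau\mathbb Z$. Its length is at most $2K$.

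Each of the following three events has probability at least $1-\eta/3$.
\begin{enumerate}
\item Every sampled variable is within $\tau$ of its exact counterpart. Indeed, the failure probability $2K\tau$ is small.
\item The squares of the exact variables sum to at most $6N/\eta$. This is Markov's inequality, since the sum has mean $q+m-1$.
\item If $m\ge2$, then $t\ge\eta/(3\sqrt\kappa)$. Indeed, given $s$, any coordinate of $u'$ in \eqref{eq:step} is Gaussian with variance at least $1/\kappa$.
\end{enumerate}
If the computed values violate the bound in (2) or (3) by more than a factor of two, we return $\hat s=\hat t=0$ and an arbitrary list of length one and the correct dimension. This keeps all numbers at $O(\ell)$ digits, so the running time is always $K\ell^{O(1)}$.

Suppose that all three events hold. The maps $M\mapsto M^{-1}$ and $M\mapsto M^{-1/2}$ are $1$-Lipschitz in operator norm on $\{M\succeq I\}$, and $\|c\|\le\kappa$. By (1) and (2), the errors in $\hat s$, $\hat u'$ and $\hat t$ are therefore small. By (3), so is the error in the normalized vector. Lemma~\ref{lm:continuity} then shows that $d(\hat\St,\St')$ is small, which completes the proof.
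\end{proof}

\appendix
\section{Proof of Lemma \ref{lm:numerical}}\label{app:numerical}

We begin with a simple form of fast summation \cite{BH86,GR87}.

\begin{lm}\label{lm:sum}
Let $e\in\{1,2\}$ and $K\le2^b$. Suppose that we are given $K$ poles $x_i$, $K$ weights $\omega_i$ and $K$ targets $\lambda$, all of size at most $2^{O(b)}$. Suppose also that every target is at distance at least $\delta'$ from every pole, where $\delta'=2^{-O(b)}$ is a power of two. Then $\sum_i\omega_i(x_i-\lambda)^{-e}$ can be evaluated at all targets, to any accuracy $2^{-O(b)}$, in time $Kb^{O(1)}$.
\end{lm}

\begin{proof}
Consider the dyadic intervals with lengths between $\delta'/2$ and $2^{O(b)}$. Only $O(Kb)$ of them contain a pole. For each such interval $J$, with center $a$, store the moments $\sum_{x_i\in J}\omega_i((x_i-a)/|J|)^j$ for $j\le O(b)$.

Given a target $\lambda$, start with $O(1)$ intervals that cover all the poles. Split any interval with $\operatorname{dist}(\lambda,J)<|J|$, down to length $\delta'/2$. Only $O(1)$ intervals are split at each scale, and those that are still this close at the last scale contain no pole. So the poles are covered by $O(b)$ disjoint intervals with $\operatorname{dist}(\lambda,J)\ge|J|$. On each of them $|x_i-a|\le|\lambda-a|/3$. The Taylor series of $(x-\lambda)^{-e}$ about $a$ thus converges geometrically, and the stored moments give the required accuracy.
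\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:numerical}]
(1) Put $\delta=2^{-8b}$. Sort the diagonal entries $x_i$ of $\Delta$ and move them by $O(K\delta)$ so that they become distinct multiples of $\delta$. Round the entries of $z,y_1,y_2$ to nonzero multiples of $\delta$. This changes the matrix and the vectors by at most $2^{-b-1}$. It suffices to solve the new problem to accuracy $2^{-b-1}$, with $Q$ its exact eigenvector matrix.

The eigenvalues are the roots of
\[
f(\lambda)=1+\sum_i\frac{z_i^2}{x_i-\lambda}.
\]
There is one root $\lambda_j$ in each interval $(x_j,x_{j+1})$, where we set $x_{K+1}=x_K+\|z\|^2+1$. If $x_i$ is the pole nearest to $\lambda_j$, then the other poles are at distance at least $\delta/2$, and so
\[
\frac{\delta^2}{|x_i-\lambda_j|}\le1+\frac{2\|z\|^2}{\delta}.
\]
Hence every root is at distance at least $2\delta'$ from every pole, for a power of two $\delta'=2^{-O(b)}$. The unit eigenvector for $\lambda_j$ is $(\Delta-\lambda_j)^{-1}z/\sqrt{f'(\lambda_j)}$. Thus
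\begin{equation}\label{eq:coordinates}
(Q^Ty)_j=\frac1{\sqrt{f'(\lambda_j)}}\sum_i\frac{(y)_i\,z_i}{x_i-\lambda_j},\qquad y\in\{y_1,y_2\}.
\end{equation}

On the intervals $[x_j+\delta',x_{j+1}-\delta']$ we have $f'\ge2^{-O(b)}$, and the right side of \eqref{eq:coordinates} is $2^{O(b)}$-Lipschitz in $\lambda_j$. We run $O(b)$ rounds of bisection on all these intervals at once, evaluating $f$ by Lemma~\ref{lm:sum}. If a computed value is too close to zero to determine its sign, the lower bound on $f'$ shows that the root has already been located. This finds all roots to any accuracy $2^{-O(b)}$. Three more applications of Lemma~\ref{lm:sum} evaluate \eqref{eq:coordinates}.

(2) Following \cite{Cup81}, split the matrix at its middle off-diagonal entry $\xi$:
\[
T=(T_1\oplus T_2)+zz^T,\qquad z=|\xi|^{1/2}\big(e_j+\operatorname{sign}(\xi)e_{j+1}\big),
\]
with $T_1,T_2$ tridiagonal. Each diagonal entry is modified at most twice in the recursion, so all entries remain $O(2^b)$. For each block we compute an approximation to a diagonal form $Q^TTQ$, along with approximations to the first and last rows of $Q$.

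The rows computed for $T_1$ and $T_2$ give the coordinates of $z$, $e_1$ and $e_K$ in the basis $Q_1\oplus Q_2$. So one application of (1), with parameter $b'=Cb$, completes the merge. Let $\epsilon_i$ and $\epsilon_i'$ be the errors in the rows and in the matrix at height $i$ of the recursion. Then
\[
\epsilon_{i+1}\le\epsilon_i+2^{-b'},\qquad\epsilon'_{i+1}\le\epsilon_i'+O\big(2^b(\epsilon_i+2^{-b'})\big).
\]
There are $O(b)$ levels, each of total cost $Kb^{O(1)}$, and the final error is below $2^{-b}$. Weyl's inequality finishes the proof.

(3) The density $\psi(x)\propto x^{w-1}e^{-x^2/2}$ of $\chi_w$ has its mode at $x_*=\sqrt{w-1}$. It satisfies $\psi(x)\le\psi(x_*)e^{-(x-x_*)^2/2}$, and $\psi(x_*)\le C$. Propose $x$ uniformly from $[x_*-Cb,x_*+Cb]\cap[0,\infty)$, and accept it with probability $\psi(x)/\psi(x_*)$. Each trial succeeds with probability at least $1/(Cb)$. So $O(b^2)$ trials, carried out with $O(b)$ digits, give a $2^{-b}$-sample. A standard Gaussian is $\chi_1$ with a random sign.
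\end{proof}

\end{document}
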